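\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dia}[1]{C^{\mathrm{dia}}_{#1}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the extremal bound for cycles with all diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges force a cycle with all diagonals in a graph on $n$ vertices? Erd\H{o}s raised this question in 1975. Brada\v{c}, Methuku and Sudakov showed that the answer is $\Theta(n^{3/2})$ by constructing an almost-spanning robust expander in an auxiliary graph.

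We give a short, self-contained proof which needs no expansion and no regularisation. A sum-of-squares identity bounds the negative eigenvalues of the auxiliary graph, and one trace computation then finds the cycle. For large $n$, the proof shows that $10n^{3/2}$ edges suffice.
\end{abstract}

\section{Introduction}

The Tur\'an problem for a graph $F$ is to estimate $\ex(n,F)$, the largest number of edges in an $F$-free graph on $n$ vertices. For bipartite $F$ the order of magnitude is seldom known. Two classical exceptions are $\ex(n,C_4)=\Theta(n^{3/2})$ and $\ex(n,K_{3,3})=\Theta(n^{5/3})$, see~\cite{Brown,ERS,KST}. A well-studied variant asks for a cycle of any length whose chords form a given pattern, or are simply numerous; see for example~\cite{CES,DG}.

The pattern considered here consists of the chords between opposite vertices. The \emph{cycle with all diagonals} $\dia{2\ell}$ is obtained from a cycle $v_1\dots v_{2\ell}$ by adding the edges $v_iv_{i+\ell}$ for $1\le i\le\ell$. Erd\H{o}s~\cite{Erdos} asked how many edges force one of these graphs. They all contain $C_4$, and $\dia{6}=K_{3,3}$, so the answer lies between $\Omega(n^{3/2})$ and $O(n^{5/3})$. The lower bound turned out to be the truth.

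\begin{theorem}[Brada\v{c}, Methuku and Sudakov~\cite{BMS}]\label{thm:main}
For some absolute constant $C$, any graph with $n$ vertices and at least $Cn^{3/2}$ edges contains a cycle with all diagonals.
\end{theorem}

Our purpose is to give a simple proof of this theorem, in the following more precise form.

\begin{theorem}\label{thm:precise}
Let $\ell$ be an odd integer with $2\log_2 n\le \ell\le n^{1/8}/5$. Then any graph with $n$ vertices and at least $10n^{3/2}$ edges contains $\dia{6}$ or $\dia{2\ell}$.
\end{theorem}

Such an $\ell$ exists once $n$ exceeds an absolute constant $n_0$, while for $n\le n_0$ no graph has $\sqrt{n_0}\,n^{3/2}$ edges. So Theorem~\ref{thm:main} follows with $C=\max\{10,\sqrt{n_0}\}$.

\medskip
\textbf{Related results.} The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It passes to an edge-expander with controlled maximum degree and finds an almost-spanning robust expander in its $C_4$-graph. It then builds fans of paths, joins most pairs of vertices by paths of both parities, and glues three paths into a cycle. We need none of these steps. We do take two ideas from~\cite{BMS}: the reduction to odd cycles in the $C_4$-graph, and the use of $K_{3,3}$-freeness to discard four-cycles with a large codegree. The second goes back to the work of Gao, Janzer, Liu and Xu~\cite{GJLX} on prisms.

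The method of showing that not all closed walks can be degenerate is due to Janzer~\cite{Janzer}, who developed it for even cycles. Our inequality~\eqref{eq:improper} is a spectral variant of his key lemma which also applies to odd lengths. Walks were weighted by degrees in this setting by Janzer and Sudakov~\cite{JS} and by Kim, Lee, Liu and Tran~\cite{KLLT}. Normalising by the degree plus a correction term appears in work of Hsieh, Kothari and Mohanty~\cite{HKM}. It is also standard that eigenvalue bounds yield odd cycles, see~\cite{KS}. The ingredient which we have not seen elsewhere is Lemma~\ref{lem:sos}, which supplies such a bound for every host graph.

\medskip
\textbf{Notation.} We write $N(v)$ and $d(v)$ for the neighbourhood and degree of $v$ in the host graph $G$, and put $d(u,v)=|N(u)\cap N(v)|$, also when $u=v$. If $G$ is bipartite with parts $X$ and $Y$, then the letters $x,x',\dots$ denote vertices of $X$, and $y,y',\dots$ denote vertices of $Y$. Sums over $e$ or $f$ range over $E(G)$. Norms and inner products are Euclidean.

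\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:sos} proves the key inequality. Theorem~\ref{thm:precise} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} contains two remarks.

\section{Overview of the proof}\label{sec:overview}

Let $G$ be bipartite, and form an auxiliary graph on $E(G)$ by joining opposite edges of four-cycles. An odd cycle in this graph whose vertices are disjoint edges of $G$ gives a cycle with all diagonals. The difficulty is parity, since no density assumption on the auxiliary graph of the kind available here forces an odd cycle.

Suppose, however, that a function $h$ on $E(G)$ tends to take opposite values on the edges $xy$ and $x'y'$ of a random four-cycle $xyx'y'$. Given $x$ and $x'$, the vertices $y$ and $y'$ are independent, so $h(xy)$ can hardly depend on $y$. In the same way it can hardly depend on $x$. Then $h(xy)\approx h(xy')\approx h(x'y')$, contrary to our assumption. Lemma~\ref{lem:sos} makes this precise: if degenerate four-cycles are included, every eigenvalue of the normalised adjacency matrix of the auxiliary graph is at least $-1/3$.

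We then delete a few auxiliary edges, so that a step of a walk is unlikely to use any given vertex of $G$. After reweighting, the largest eigenvalue is at least $2$ and the smallest is at least $-1$. The negative eigenvalues therefore contribute little to the count of closed walks of odd length $\ell\ge2\log_2 n$, and this count exceeds that of the walks which use some vertex of $G$ twice.

\section{A sum of squares}\label{sec:sos}

Let $G$ be any bipartite graph with parts $X$ and $Y$. We use the auxiliary graph of~\cite{BMS}, except that we keep degenerate four-cycles.

\begin{defn}[$C_4$-graph]
Let $Q$ be the set of tuples $(x,y,x',y')$ with $xy,xy',x'y,x'y'\in E(G)$, where $x=x'$ and $y=y'$ are allowed. The graph $\Gamma_0$ has vertex set $E(G)$, and $xy$ is adjacent to $x'y'$ if $(x,y,x',y')\in Q$. Let $A_0$ be its $0/1$ adjacency matrix, and let $D(e)$ be the number of neighbours of $e$ in $\Gamma_0$.
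\end{defn}

Each $e$ is its own neighbour, so $D(e)\ge1$. Note also that $\sum_e D(e)=|Q|$.

\begin{lemma}[Main lemma]\label{lem:sos}
Every $h\in\mathbb{R}^{E(G)}$ satisfies $\langle h,A_0h\rangle\ge-\frac13\sum_e D(e)h(e)^2$.
\end{lemma}

\begin{proof}
For $(x,y,x',y')\in Q$, put $h_1=h(xy)$, $h_2=h(xy')$, $h_3=h(x'y')$ and $h_4=h(x'y)$. We sum the identity
\[
\sum_{i=1}^4h_i^2+6(h_1h_3+h_2h_4)=(h_1-h_2+h_3-h_4)^2+2(h_1+h_2)(h_3+h_4)+2(h_1+h_4)(h_2+h_3)
\]
over $Q$. Since $Q$ is invariant under swapping $x$ with $x'$, and under swapping $y$ with $y'$, the left side sums to $4\sum_e D(e)h(e)^2+12\langle h,A_0h\rangle$. On the right, the first term is a square. For the second,
\[
\sum_Q(h_1+h_2)(h_3+h_4)=\sum_{y,y'}\bigg(\sum_{x\in N(y)\cap N(y')}\big(h(xy)+h(xy')\big)\bigg)^2\ge0.
\]
Exchanging the roles of $X$ and $Y$ shows that the third term also has a non-negative sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:precise}}\label{sec:proof}

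Pass to a spanning bipartite subgraph $G$ with $m\ge5n^{3/2}$ edges. We may assume that $G$ contains no $K_{3,3}=\dia{6}$. Let $\Gamma_0$ be the $C_4$-graph of $G$, and set $\eps=n^{-1/4}$.

Call a closed walk $e_1,\dots,e_\ell$ in $\Gamma_0$ \emph{proper} if the edges $e_i=x_iy_i$ of $G$ are pairwise disjoint. It is enough to find such a walk. Indeed, as $\ell$ is odd,
\[
x_1\,y_2\,x_3\,\dots\,x_\ell\;y_1\,x_2\,y_3\,\dots\,y_\ell
\]
is then a cycle of length $2\ell$ in $G$, and its diagonals are $e_1,\dots,e_\ell$.

\subsection{Deleting a few edges from the $C_4$-graph}

A vertex of $G$ is \emph{heavy for} $e$ if it lies in more than $\eps D(e)$ of the neighbours of $e$ in $\Gamma_0$. A neighbour of $e$ is \emph{bad for} $e$ if it intersects $e$ or contains a vertex which is heavy for $e$. Obtain $\Gamma$ from $\Gamma_0$ by deleting every edge $ef$, loops included, such that $f$ is bad for $e$ or $e$ is bad for $f$. Two properties are immediate.
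\begin{itemize}
\item[(P1)] Adjacent vertices of $\Gamma$ are disjoint edges of $G$.
\item[(P2)] For all $e\in E(G)$ and $v\in V(G)$, at most $\eps D(e)$ neighbours of $e$ in $\Gamma$ contain $v$.
\end{itemize}
Let $A$ be the adjacency matrix of $\Gamma$. Let $r(e)$ be the number of neighbours that $e$ has lost, that is, the sum of row $e$ of $A_0-A$.

\begin{claim}\label{cl:few}
We have $\sum_e r(e)\le |Q|/10$.
\end{claim}

\begin{proof}
Fix $e=xy$. At most $d(x)+d(y)$ edges of $G$ intersect $e$. Fewer than $1/\eps=n^{1/4}$ vertices $x'\in X\setminus\{x\}$ are heavy for $e$, and they all lie in $N(y)$. For each of them, the neighbours of $e$ which contain $x'$ and are disjoint from $e$ are the edges $x'y'$ with $y'$ in
\[
S(x')=\big(N(x)\cap N(x')\big)\setminus\{y\}.
\]
Two of these sets share at most one element, since distinct $y',y''\in S(x')\cap S(x'')$ would give a $K_{3,3}$ on $\{x,x',x''\}\cup\{y,y',y''\}$. As they lie in $N(x)$, inclusion--exclusion shows that their sizes sum to at most $d(x)+\sqrt n/2$. Treating the heavy vertices in $Y$ likewise, we find that at most $2d(x)+2d(y)+\sqrt n$ neighbours are bad for $e$.

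Put $W=\sum_v d(v)^2=\sum_{xy\in E(G)}(d(x)+d(y))=\sum_{u,v}d(u,v)$, where the last sum is over all ordered pairs. By the Cauchy--Schwarz inequality, $W\ge4m^2/n\ge20m\sqrt n\ge100n^2$. Hence
\[
\sum_e r(e)\le2(2W+m\sqrt n)\le5W.
\]
On the other hand $|Q|=\sum_{x,x'}d(x,x')^2=\sum_{y,y'}d(y,y')^2$, so by Cauchy--Schwarz again,
\[
2|Q|=\sum_{u,v}d(u,v)^2\ge W^2/n^2\ge100W.\qedhere
\]
\end{proof}

\subsection{Weighting $\Gamma$ and bounding its eigenvalues}

Define a symmetric matrix $M$, indexed by $E(G)$, by
\[
M(e,f)=\frac{A(e,f)}{\sqrt{w(e)w(f)}},\qquad\text{where}\qquad w(e)=\frac{D(e)}3+r(e).
\]
Let $\lambda_1\ge\dots\ge\lambda_m$ be its eigenvalues, with orthonormal eigenvectors $u_1,\dots,u_m$. For $v\in V(G)$, let $\Pi_v$ be the diagonal $0/1$ matrix which projects onto the coordinates $e$ with $v\in e$.

\begin{lemma}\label{lem:matrix}
The following hold.
\begin{itemize}
\item[\rm(i)] $\lambda_m\ge-1$ and $\lambda_1\ge2$.
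\item[\rm(ii)] $\|M\Pi_vg\|^2\le9\eps\|\Pi_vg\|^2$ for all $v\in V(G)$ and $g\in\mathbb{R}^{E(G)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $\lambda_m$ and $\lambda_1$ are the minimum and maximum of $\langle h,Ah\rangle/\sum_e w(e)h(e)^2$ over $h\neq0$. Since $A_0-A$ is symmetric with non-negative entries, the inequality $2h(e)h(f)\le h(e)^2+h(f)^2$ gives $\langle h,(A_0-A)h\rangle\le\sum_e r(e)h(e)^2$. With Lemma~\ref{lem:sos} this yields $\langle h,Ah\rangle\ge-\sum_e w(e)h(e)^2$, so $\lambda_m\ge-1$. Taking $h\equiv1$ and using Claim~\ref{cl:few}, we get
\[
\lambda_1\ge\frac{|Q|-\sum_e r(e)}{|Q|/3+\sum_e r(e)}\ge\frac{9/10}{13/30}>2.
\]

For (ii), the Cauchy--Schwarz inequality and (P2) give, for each $e$,
\[
(M\Pi_vg)(e)^2=\frac1{w(e)}\bigg(\sum_{f\ni v}A(e,f)\frac{g(f)}{\sqrt{w(f)}}\bigg)^2\le\frac{\eps D(e)}{w(e)}\sum_{f\ni v}A(e,f)\frac{g(f)^2}{w(f)}.
\]
Now sum over $e$, using $D(e)\le3w(e)$ and $\sum_e A(e,f)\le D(f)\le3w(f)$.
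\end{proof}

\subsection{Finding a proper closed walk in $\Gamma$}

Give a closed walk $e_1,\dots,e_\ell$ in $\Gamma$ the weight $M(e_1,e_2)M(e_2,e_3)\cdots M(e_\ell,e_1)$. These weights are positive, and their sum is $\tr M^\ell=\sum_b\lambda_b^\ell$.

If the walk is not proper, then $v\in e_i\cap e_j$ for some $v\in V(G)$ and $i<j$. By (P1), the difference $k=j-i$ satisfies $2\le k\le\ell-2$. For fixed $v$, $i$ and $j$, the total weight of such walks is
\[
\tr\big(\Pi_vM^k\Pi_vM^{\ell-k}\big)=\sum_{a,b}\lambda_a^k\lambda_b^{\ell-k}\langle u_a,\Pi_vu_b\rangle^2 .
\]
By considering which of $|\lambda_a|$ and $|\lambda_b|$ is larger, we see that $\lambda_a^k\lambda_b^{\ell-k}\le\lambda_a^2|\lambda_b|^{\ell-2}+\lambda_b^2|\lambda_a|^{\ell-2}$. Since $\langle u_a,\Pi_vu_b\rangle$ is symmetric in $a$ and $b$, the trace above is at most
\[
2\sum_{a,b}\lambda_a^2|\lambda_b|^{\ell-2}\langle u_a,\Pi_vu_b\rangle^2
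=2\sum_b|\lambda_b|^{\ell-2}\|M\Pi_vu_b\|^2
\le18\eps\sum_b|\lambda_b|^{\ell-2}\|\Pi_vu_b\|^2,
\]
by Lemma~\ref{lem:matrix}(ii). Every edge of $G$ has two ends, so $\sum_v\|\Pi_vu_b\|^2=2$. Summing over $v$ and over at most $\ell^2/2$ pairs $i<j$, the walks which are not proper have total weight at most
\begin{equation}\label{eq:improper}
18\eps\ell^2\sum_b|\lambda_b|^{\ell-2}\le\sum_b|\lambda_b|^{\ell-2},
\end{equation}
where we used $\ell\le n^{1/8}/5$.

The proper walks therefore have total weight at least $\sum_{b=1}^m\big(\lambda_b^\ell-|\lambda_b|^{\ell-2}\big)$. We estimate this sum by Lemma~\ref{lem:matrix}(i). The first term is $\lambda_1^{\ell-2}(\lambda_1^2-1)\ge3\cdot2^{\ell-2}\ge3n^2/4$. Every other term is at least $-2$, because either $\lambda_b\ge1$ or $|\lambda_b|\le1$. As $G$ is bipartite, $m\le n^2/4$, and so the sum is at least $3n^2/4-2m>0$. Thus a proper closed walk of length $\ell$ exists, which proves Theorem~\ref{thm:precise} and hence Theorem~\ref{thm:main}.\qed

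\section{Concluding remarks}\label{sec:concluding}

The constant $1/3$ in Lemma~\ref{lem:sos} cannot be lowered. In the $t$-dimensional hypercube, $D(e)=3t-2$ for every edge $e$. Let $h$ be $\pm1$ on the edges in one direction, according to the parity of the sum of the other coordinates, and $0$ on all remaining edges. Then $\langle h,A_0h\rangle=-(t-2)\|h\|^2$, and $(t-2)/(3t-2)\to1/3$.

Like the proof in~\cite{BMS}, ours does not give a cycle of bounded length. We need $\ell\ge2\log_2 n$ so that a single positive eigenvalue outweighs all the negative ones. It therefore leaves open the following question from that paper.

\begin{problem}[\cite{BMS}]
Does $\ex(n,\dia{2\ell})=O(n^{3/2})$ hold for each sufficiently large fixed odd $\ell$?
\end{problem}

\end{document}
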